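\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\newtheorem{letteredcor}[lettered]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathrm H}
\newcommand{\Hr}{\overline{\mathrm H}{}}
\newcommand{\g}{\mathfrak g}

\title[Cohomological induction by inflation]{Cohomological induction by inflation:\\ a short proof of the Gotfredsen--Kyed theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gotfredsen and Kyed proved a cohomological induction isomorphism for uniformly measure equivalent locally compact groups $G$ and $H$. They deduced that quasi-isometric simply connected nilpotent Lie groups have isomorphic cohomology algebras. We give short proofs of their theorems in full generality. One averaging integral shows that the inflation maps from $G$ and from $H$ to $G\times H$ are homotopy equivalences of continuous cochain complexes. Cup products then need no computation, because the two cohomology algebras are the same quotient of the cohomology algebra of $G\times H$.
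\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions}
Groups are locally compact and second countable, and scalars are real. Let $L$ be a group and $V$ a Fr\'echet $L$-module, that is, a Fr\'echet space with a jointly continuous linear action. For a locally compact $L$-space $Z$, let $C^n(Z,V)^L$ be the space of continuous equivariant maps $Z^{n+1}\to V$. It has the topology of uniform convergence on compact sets and the differential
\[
(df)(z_0,\dots,z_{n+1})=\sum_{l=0}^{n+1}(-1)^l f(z_0,\dots,\widehat{z_l},\dots,z_{n+1}).
\]
For $Z=L$ the cohomology, with the quotient topology, is $\Hc^n(L,V)$. Dividing the cocycles by the closure of the coboundaries gives the reduced cohomology $\Hr^n(L,V)$. The group has \emph{property $H_T^n$} if $\Hr^n(L,V)=0$ for every unitary module $V$ with $V^L=0$. By complexification, real and complex Hilbert spaces give the same notion.

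Let $G,H$ be unimodular with Haar measures $\lambda_G,\lambda_H$, and put $\Gamma=G\times H$. A \emph{uniform measure equivalence coupling} \cite{KKR,GK} consists of a standard Borel $\Gamma$-space $\Omega$ with a measure $\eta\neq0$, standard Borel finite measure spaces $(X,\mu)$ and $(Y,\nu)$, and measure preserving Borel isomorphisms
\[
i\colon(G\times Y,\lambda_G\times\nu)\to(\Omega,\eta),\qquad
j\colon(H\times X,\lambda_H\times\mu)\to(\Omega,\eta).
\]
These are equivariant for left translation by $G$ and by $H$ respectively. Uniformity means that a subset of $\Omega$ lies in $i(C\times Y)$ for some compact $C$ if and only if it lies in $j(D\times X)$ for some compact $D$. We call such subsets \emph{bounded}.

It follows that $\eta$ is $\Gamma$-invariant and finite on bounded Borel sets, and that $KB$ is bounded when $K\subset\Gamma$ is compact and $B$ is bounded. The group $G$ acts on $X=H\backslash\Omega$, and $H$ acts on $Y=G\backslash\Omega$.

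For a Fr\'echet $\Gamma$-module $E$, let $M=L^2_{\rm loc}(\Omega,E)$. This is the space of classes of strongly measurable maps $v\colon\Omega\to E$ for which all the seminorms
\[
\|v\|_{q,B}=\Big(\int_B q(v(t))^2\,d\eta(t)\Big)^{1/2}
\]
are finite, where $q$ is a continuous seminorm on $E$ and $B$ is a bounded Borel set. The action is $(\gamma v)(t)=\gamma\, v(\gamma^{-1}t)$.

\subsection*{The theorems}
The following are the main results of Gotfredsen and Kyed \cite{GK}.

\begin{lettered}\label{A}
For every uniform measure equivalence coupling, every Fr\'echet $\Gamma$-module $E$ and every $n\ge0$, there is an isomorphism of topological vector spaces
\[
\Hc^n\big(G,L^2_{\rm loc}(\Omega,E)^H\big)\cong\Hc^n\big(H,L^2_{\rm loc}(\Omega,E)^G\big).
\]
In particular, $\Hc^n(G,L^2(X))\cong\Hc^n(H,L^2(Y))$.
\end{lettered}

\begin{lettered}\label{B}
If $G$ and $H$ admit such a coupling and have property $H_T^n$ for all $n$, then $\Hr^*(G,\R)\cong\Hr^*(H,\R)$ as graded unital algebras.
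\end{lettered}

\begin{letteredcor}\label{C}
If $G$ and $H$ are quasi-isometric, connected, simply connected nilpotent Lie groups, then $\Hc^*(G,\R)\cong\Hc^*(H,\R)$ as graded unital algebras.
\end{letteredcor}

\subsection*{Previous proofs}
For finitely generated nilpotent groups, Shalom \cite{Sh} proved that Betti numbers are quasi-isometry invariants, and Sauer \cite{Sa} proved the same for the real cohomology algebra. Li \cite{Li} treated induction for discrete groups through Morita invariance of groupoid cohomology. The only proofs I know of Theorems \ref{A} and \ref{B} in the stated generality are those of \cite{GK}, on which the recent applications \cite{MST,Bu} also rely.

In \cite{GK}, Theorem \ref{A} is proved by building two relatively injective resolutions of the $\Gamma$-module $M$ out of $L^2_{\rm loc}$ cochains. This uses Blanc's theorems \cite{Bl} that such cochain spaces are relatively injective and compute continuous cohomology. It also uses an untwisting isomorphism made from the cocycles of the coupling, and the comparison theorem of relative homological algebra.

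Theorem \ref{B} then takes a second and longer argument, following \cite{Sa}. One constructs a chain map between the resolutions and derives a formula for the isomorphism. One factors this formula through an auxiliary complex of $L^\infty(Y)$-valued cochains, develops products on that complex, splits it, and checks multiplicativity on the summands.

For Corollary \ref{C} alone, Antonelli and Young \cite{AY} gave a simplified proof by averaging differential forms, which also covers maps that are not quasi-isometries. It uses a calculus on a space of smooth maps, Lindenstrauss's pointwise ergodic theorem, Blanc's vanishing theorem, a volume argument and Poincar\'e duality.

\subsection*{What is new}
The contribution is a simpler proof. We show directly that the two halves of the induction isomorphism can be taken to be pullbacks along the projections $G\leftarrow\Gamma\to H$.

\begin{theorem}\label{main}
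The inflation map
\[
C^*(G,M^H)^G\longrightarrow C^*(\Gamma,M)^\Gamma,
\]
given by pullback along $\Gamma\to G$, is a homotopy equivalence of complexes, with continuous homotopy inverse and continuous homotopies. The same holds with $G$ and $H$ exchanged.
\end{theorem}

The proof consists of one integral and the prism identity. It uses no resolutions, no measurable cochains and no cited theorem of cohomology theory. Theorem \ref{A} is immediate.

Pullbacks along homomorphisms preserve cup products, so Theorem \ref{B} follows formally once the coupling is made ergodic. The explicit formula, the auxiliary complex and the multiplicativity computation all disappear.

Corollary \ref{C} follows from Theorem \ref{B} and two known facts, which \cite{GK} quotes from \cite{KKR} and \cite{Bl}. We include short proofs of both. Apart from textbook material, the only results we quote are the existence of ergodic invariant measures (for Theorem \ref{B}) and the van Est isomorphism (for Corollary \ref{C}).

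Several ideas are borrowed. Passing through $G\times H$ comes from Monod and Shalom \cite[Proposition 4.6]{MS} and from \cite{GK}. Averaging with a cut-off function is the standard tool for proper actions, see for example \cite{Cr}, and Theorem \ref{main} is what the Hochschild--Serre spectral sequence leads one to expect. Using the kernel of a bimodule map as an ideal is Sauer's idea \cite{Sa}. He applies it to cohomology with $L^\infty$ coefficients, and we apply it to the real cohomology of $G\times H$.

\section{Proof of Theorems \ref{main} and \ref{A}}

We first record two routine facts.

\begin{lemma}\label{module}
$M$ is a Fr\'echet $\Gamma$-module. For $E=\R$, pullback of functions identifies $L^2(X)$ with $M^H$ as a $G$-module, and $L^2(Y)$ with $M^G$ as an $H$-module.
\end{lemma}

\begin{proof}
Countably many seminorms define the topology, and completeness is the usual Riesz--Fischer argument. Given $q$, $B$ and a compact $K\subset G$, choose a continuous seminorm $q'$ with $q(gw)\le q'(w)$ for $g\in K$, $w\in E$, and a bounded Borel set $B'\supset K^{-1}B$. Then $\|gv\|_{q,B}\le\|v\|_{q',B'}$ for $g\in K$, so $K$ acts equicontinuously. The functions $1_Sw$, with $S$ bounded and $w\in E$, span a dense subspace. Their orbit maps are continuous because translation is continuous in $L^2(G\times Y)$. Hence $G$ acts jointly continuously. So does $H$, and therefore so does $\Gamma$.

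By Fubini's theorem, an $H$-invariant class of functions on $H\times X$ is represented by a function of $x\in X$ alone. Its seminorm over $j(D\times X)$ is $\lambda_H(D)^{1/2}$ times its norm in $L^2(X)$. The case of $M^G$ is symmetric.
\end{proof}

\begin{lemma}[Prism identity]\label{prism}
Let $p,s\colon Z\to\Gamma$ be continuous $\Gamma$-maps. For $f\in C^n(\Gamma,M)^\Gamma$ put
\[
(Pf)(z_0,\dots,z_{n-1})=\sum_{l=0}^{n-1}(-1)^l f(pz_0,\dots,pz_l,sz_l,\dots,sz_{n-1}),
\]
with $P=0$ in degree $0$. Then $P$ is continuous and $s^*-p^*=dP+Pd$.
\end{lemma}

\begin{proof}
Continuity is clear. In the $l$-th summand of $(Pdf)(z_0,\dots,z_n)$, the terms omitting $pz_l$ or $sz_l$ contribute
\[
f(pz_0,\dots,pz_{l-1},sz_l,\dots,sz_n)-f(pz_0,\dots,pz_l,sz_{l+1},\dots,sz_n).
\]
These telescope to $s^*f-p^*f$. The remaining terms are those of $dPf$ with opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
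Write the arguments of a cochain on $\Gamma$ as $\gamma_l=(g_l,h_l)$. An equivariant cochain that does not depend on the $h_l$ takes values in $M^H$. So inflation identifies $C^*(G,M^H)^G$, topologically, with the subcomplex of such cochains. We construct a deformation retraction onto this subcomplex.

\smallskip
\emph{The cut-off.} Fix a compact symmetric neighbourhood $D$ of the identity in $H$. Define functions on $\Omega$ by
\[
c=\lambda_H(D)^{-1}\,1_{j(D\times X)},\qquad c_\gamma(t)=c(\gamma^{-1}t)\quad(\gamma\in\Gamma).
\]
If $g^{-1}t=j(h,x)$, then $k\mapsto c_{(g,k)}(t)$ is the uniform probability density on $hD\subset H$. This has two consequences.
\begin{enumerate}
\item $\int_H c_{(g,k)}(t)\,dk=1$ for all $g\in G$ and $t\in\Omega$.
\item If $K\subset G$ is compact and $B$ is bounded, there is a compact $K'\subset H$ such that $c_{(g,k)}$ vanishes on $B$ whenever $g\in K$ and $k\notin K'$. This holds because $K^{-1}B$ is bounded.
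\end{enumerate}

\smallskip
\emph{The average.} Let $Z=\Gamma\times H$, where $\Gamma$ acts on the last factor through its projection to $H$. Define $A\colon C^n(Z,M)^\Gamma\to C^n(\Gamma,M)^\Gamma$ by
\[
(AF)(\gamma_0,\dots,\gamma_n)=\int_{H^{n+1}}c_{(g_0,k_0)}\cdots c_{(g_n,k_n)}\,
F\big((\gamma_0,k_0),\dots,(\gamma_n,k_n)\big)\,dk_0\cdots dk_n .
\]
The integrand is a continuous $M$-valued function of all its variables, since $c_\gamma v=\gamma(c\cdot\gamma^{-1}v)$ and multiplication by $c$ is continuous on $M$. When the $g_l$ lie in $K$, its seminorm $\|\cdot\|_{q,B}$ vanishes off $(K')^{n+1}$, by (2). So the integral converges in the Fr\'echet space $M$ and is continuous in the $\gamma_l$. Moreover
\[
\|(AF)(\gamma_0,\dots,\gamma_n)\|_{q,B}\le
\Big(\frac{\lambda_H(K')}{\lambda_H(D)}\Big)^{n+1}
\sup_{k_l\in K'}\big\|F\big((\gamma_0,k_0),\dots,(\gamma_n,k_n)\big)\big\|_{q,B},
\]
so $A$ is continuous. The cochain $AF$ is equivariant under $\gamma=(g,h)$: substitute $k_l\mapsto hk_l$ and use $\gamma(c_\delta v)=c_{\gamma\delta}\,\gamma v$.

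By (1) and Fubini's theorem, $\int_H c_{(g,k)}v\,dk=v$ for $v\in M$. Thus any variable $k_l$ on which $F$ does not depend can be deleted from the integral, together with its factor $c_{(g_l,k_l)}$. Applying this to the $l$-th term of $dF$ gives $Ad=dA$.

\smallskip
\emph{The retraction.} Consider the $\Gamma$-maps $p,s\colon Z\to\Gamma$ given by
\[
p(g,h,k)=(g,h),\qquad s(g,h,k)=(g,k).
\]
Since $p^*f$ does not depend on the $k_l$, we have $Ap^*=\mathrm{id}$. Put $R=As^*$, a continuous chain map. The formula for $A$ shows that $Rf$ does not depend on the $h_l$. If $f$ itself does not depend on the $h_l$, then $s^*f=p^*f$, so $Rf=f$. Hence $R$ is a retraction onto our subcomplex. Finally, Lemma \ref{prism} gives
\[
R-\mathrm{id}=A(s^*-p^*)=d(AP)+(AP)d .
\]
The hypotheses are symmetric in $G$ and $H$, so this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Continuous chain maps induce continuous maps on cohomology. By Theorem \ref{main}, inflation therefore gives topological isomorphisms
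\[
\Hc^n(G,M^H)\xrightarrow{\ \cong\ }\Hc^n(\Gamma,M)\xleftarrow{\ \cong\ }\Hc^n(H,M^G).
\]
The last assertion follows from Lemma \ref{module}.
\end{proof}

Dividing by the closure of zero, we get the same isomorphisms in reduced cohomology.

\section{Proof of Theorem \ref{B}}

As in \cite{GK}, we first make the coupling ergodic; compare \cite[Proposition 2.13]{KKR}. We use the following part of the ergodic decomposition theorem \cite{Va}. If a Borel action of a locally compact second countable group on a standard Borel space has an invariant probability measure, then the convex set of these measures has an extreme point.

\begin{lemma}\label{ergodic}
Let $\Omega,i,j$ be as in the definition of a uniform coupling, but without measures. The equations $j_*(\lambda_H\times\mu)=\eta=i_*(\lambda_G\times\nu)$ define linear bijections between three cones: finite $G$-invariant measures $\mu$ on $X$, $\Gamma$-invariant measures $\eta$ on $\Omega$ that are finite on bounded sets, and finite $H$-invariant measures $\nu$ on $Y$. If these cones are nonzero, the measures can be chosen so that $L^2(X)^G=\R$ and $L^2(Y)^H=\R$.
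\end{lemma}

\begin{proof}
Given $\eta$ and a Borel set $S\subset X$, the measure $D\mapsto\eta(j(D\times S))$ on $H$ is left invariant and locally finite. So it equals $\mu(S)\lambda_H$ for a number $\mu(S)$, and $\eta=j_*(\lambda_H\times\mu)$.

An element $g\in G$ commutes with $H$, so in the coordinates $j$ it maps $H\times\{x\}$ to $H\times\{gx\}$ by a right translation. By unimodularity it sends $\lambda_H\times\mu$ to $\lambda_H\times g_*\mu$. This gives the first bijection, and the second is symmetric.

Choose $\mu$ spanning an extreme ray. Then so does the corresponding $\nu$. If $\phi\in L^2(X)^G$ and $a\in\R$, the invariant measure $1_{\{\phi>a\}}\mu\le\mu$ is a multiple of $\mu$. Hence $\phi$ is constant. The same applies to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose the measures as in Lemma \ref{ergodic} and take $E=\R$. The cup product
\[
(a\smile b)(\gamma_0,\dots,\gamma_{m+n})=a(\gamma_0,\dots,\gamma_m)\,b(\gamma_m,\dots,\gamma_{m+n})
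\]
makes sense when one factor is real valued and the other has values in $\R$ or $M$. It is continuous and satisfies the Leibniz rule. So $\Hr^*(\Gamma,M)$ is a bimodule over the algebra $\Hr^*(\Gamma,\R)$, and the inclusion of the constants $\R\subset M$ induces a bimodule map
\[
\iota\colon\Hr^*(\Gamma,\R)\to\Hr^*(\Gamma,M).
\]
Its kernel is therefore a graded two-sided ideal.

Pullback along $\Gamma\to G$ is a homomorphism of graded unital algebras $\pi\colon\Hr^*(G,\R)\to\Hr^*(\Gamma,\R)$. Already on cochains, $\iota\pi$ is the composite
\[
\Hr^*(G,\R)\longrightarrow\Hr^*(G,M^H)\longrightarrow\Hr^*(\Gamma,M).
\]
The first arrow is bijective by property $H_T^n$, since $M^H=L^2(X)=\R\oplus\R^\perp$ and $\R^\perp$ has no nonzero invariant vector. The second is bijective by Theorem \ref{main}. So $\pi$ induces an algebra isomorphism onto $\Hr^*(\Gamma,\R)/\ker\iota$. The same argument applies to $H$, with the same $\iota$, and gives
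\[
\Hr^*(G,\R)\ \cong\ \Hr^*(\Gamma,\R)/\ker\iota\ \cong\ \Hr^*(H,\R).\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{C}}

Now let $G$ and $H$ be connected, simply connected nilpotent Lie groups with left invariant Riemannian metrics. They are unimodular and amenable, and have no nontrivial compact subgroups.

We quote the van Est isomorphism \cite[Chapter III]{Gu}. For a unitary $G$-module $V$ with space of smooth vectors $V^\infty$, the space $\Hc^*(G,V)$ is isomorphic, naturally in $V$, to the cohomology of the Lie algebra complex $\Lambda^*\g^*\otimes V^\infty$.

In particular $\Hc^n(G,\R)$ is finite dimensional. The coboundaries are then closed, by the open mapping theorem, so $\Hc^*(G,\R)=\Hr^*(G,\R)$. Corollary \ref{C} thus follows from Theorem \ref{B} and the next two lemmas. Both are known. The first is a case of \cite[Theorem 6.15]{KKR}, and its proof is a variant of Gromov's topological coupling construction; see \cite{Sh,BR}.

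\begin{lemma}
If there is a quasi-isometry $f\colon G\to H$, then $G$ and $H$ admit a uniform measure equivalence coupling.
\end{lemma}

\begin{proof}
Give $\Gamma$ the sum metric, and let $u\colon\Gamma\to[0,\infty)$ be the distance to the graph of $f$. Let $\Omega$ be the closure of the left translates of $u$ in $C(\Gamma)$, under locally uniform convergence. Call the sets $\{g\}\times H$ and $G\times\{h\}$ \emph{slices}. As $f$ is a quasi-isometry, there are constants $\rho(a)$ and $r$ such that every translate $w$ of $u$ has the following properties.
\begin{itemize}
\item[(a)] For each $a$, the set $\{w<a\}$ meets each slice in a set of diameter at most $\rho(a)$.
\item[(b)] Each slice contains a point where $w\le r$.
\end{itemize}
Property (a) passes to limits. So does (b), because (a) keeps the relevant points in a compact set. Thus both hold for all $w\in\Omega$.

The members of $\Omega$ are nonnegative and $1$-Lipschitz, so $\Omega_a=\{w\in\Omega:w(e)\le a\}$ is compact by Arzel\`a--Ascoli. Hence $\Omega$ is locally compact, and each compact subset lies in some $\Omega_a$. Since $(hw)(e)=w(h^{-1})$, property (a) shows that $H$ acts properly, and therefore freely. Property (b) gives $H\Omega_r=\Omega$.

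So $X=H\backslash\Omega$ is compact metrizable, and the continuous surjection $\Omega_r\to X$ has a Borel section $\sigma$. The map $j(h,x)=h\sigma(x)$ is a Borel bijection, hence a Borel isomorphism; see \cite[\S\S12, 15]{Ke} for these two facts. By properness, a set lies in $j(D\times X)$ for some compact $D$ exactly when it is relatively compact. The same construction for $G$ gives $Y$ and $i$, with the same bounded sets. The amenable group $G$ preserves a probability measure on the compact space $X$, and Lemma \ref{ergodic} supplies the other measures.
\end{proof}

The second lemma is due to Blanc \cite{Bl}. We use the mean ergodic theorem, in the spirit of \cite{BRS}, in place of a direct integral decomposition.

\begin{lemma}
$G$ has property $H_T^n$ for all $n$.
\end{lemma}

\begin{proof}
Suppose that $z\in G$ acts on a unitary module $W$ by an operator $T$ commuting with $G$. We claim that every $W$-valued cocycle $f$ has the same reduced class as a cocycle with values in the submodule $W^z$ of $z$-fixed vectors.

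The element $z$ acts on $\Lambda^*\g^*\otimes W^\infty$ by the chain map $\mathrm{Ad}^*(z)\otimes T$. This induces the identity on cohomology, by Cartan's formula and the connectedness of $G$. As $1\otimes T$ is an invertible chain map, $\mathrm{Ad}^*(z)\otimes1$ is also a chain map, and it is unipotent because $G$ is nilpotent. So $T$ acts unipotently on $\Hc^*(G,W)$: for some $N\ge1$, the cocycle $(1-T)^Nf$ is a coboundary.

Put $T_k=(1+T+\dots+T^{k-1})/k$. As a polynomial in $T$, $1-T_k$ is divisible by $1-T$, so $(1-T_k)^Nf$ is a coboundary too. By the mean ergodic theorem, the contractions $T_k$ converge to the orthogonal projection $Q$ onto $W^z$, uniformly on compact subsets of $W$. Hence $f-Qf$ is a limit of coboundaries, which proves the claim.

Choose a basis $\xi_1,\dots,\xi_m$ of $\g$ with $[\g,\xi_l]\subset\g_{l-1}$, where $\g_l$ is the span of $\xi_1,\dots,\xi_l$. Given a unitary module $V$, let $V_l$ be the submodule fixed by the normal subgroup $\exp\g_l$. On $V_{l-1}$ the elements $\exp(t\xi_l)$ commute with $G$. Apply the claim with $z=\exp\xi_l$ and then with $z=\exp(\sqrt2\,\xi_l)$. These two elements generate a dense subgroup of $\exp(\R\xi_l)$, so this moves any cocycle from $V_{l-1}$ into $V_l$ without changing its reduced class. Starting from $V_0=V$, we reach $V_m=V^G$ after $m$ steps. Thus $V^G=0$ implies $\Hr^n(G,V)=0$.
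\end{proof}

\begin{thebibliography}{MST}

\bibitem[AY]{AY} G. Antonelli and R. Young, \emph{Ergodic maps and the cohomology of nilpotent Lie groups}, arXiv:2405.18598.

\bibitem[BR]{BR} U. Bader and C. Rosendal, \emph{Coarse equivalence and topological couplings of locally compact groups}, Geom. Dedicata 196 (2018), 1--9.

\bibitem[BRS]{BRS} U. Bader, C. Rosendal and R. Sauer, \emph{On the cohomology of weakly almost periodic group representations}, J. Topol. Anal. 6 (2014), 153--165.

\bibitem[Bl]{Bl} P. Blanc, \emph{Sur la cohomologie continue des groupes localement compacts}, Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979), 137--168.

\bibitem[Bu]{Bu} D. Burago, \emph{Quasi-isometric lattices that are not bi-Lipschitz equivalent}, arXiv:2611.39122.

\bibitem[Cr]{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003), 681--721.

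\bibitem[GK]{GK} T. Gotfredsen and D. Kyed, \emph{Cohomological induction and uniform measure equivalence}, Fund. Math. 255 (2021), 19--49; arXiv:1904.03862.

\bibitem[Gu]{Gu} A. Guichardet, \emph{Cohomologie des groupes topologiques et des alg\`ebres de Lie}, CEDIC, Paris, 1980.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KKR]{KKR} J. Koivisto, D. Kyed and S. Raum, \emph{Measure equivalence and coarse equivalence for unimodular locally compact groups}, Groups Geom. Dyn. 15 (2021); arXiv:1703.08121. Numbering as quoted in \cite{GK}.

\bibitem[Li]{Li} X. Li, \emph{Dynamic characterizations of quasi-isometry, and applications to cohomology}, Algebr. Geom. Topol. 18 (2018); arXiv:1604.07375.

\bibitem[MS]{MS} N. Monod and Y. Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. 164 (2006), 825--878.

\bibitem[MST]{MST} M. Mukherjee, S. Samanta and S. Thandar, \emph{Cohomology and multiplicative gaps for quasi-isometries of nilpotent groups}, arXiv:2610.13055.

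\bibitem[Sa]{Sa} R. Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. 16 (2006), 476--515.

\bibitem[Sh]{Sh} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004), 119--185.

\bibitem[Va]{Va} V. S. Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. 109 (1963), 191--220.

\end{thebibliography}

\end{document}
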